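# One shallow forest is enough: a proof of the Merker–Postle conjectures on bounded diameter arboricity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if a graph decomposes into $k$ forests, one of which has bounded diameter, then it decomposes into $k$ forests that all have bounded diameter. This yields all four conjectures of Merker and Postle on bounded diameter arboricity. In particular, every graph of arboricity $k$ decomposes into $k+1$ forests whose diameter is bounded in terms of $k$ alone. The number $k+1$ is optimal, and the best previous bound was $\lceil 4k/3\rceil$. The proof combines a component-count inequality with the matroid partition theorem, and then colours the edges using a harmonic function with values in formal power series.

## 1. Introduction

Graphs are finite and may have parallel edges. They have no loops, except for two auxiliary graphs in Section 2. A *decomposition* is a partition of the edge set. The *diameter* of a forest is the largest diameter of one of its components. The *arboricity* of $G$ is the least number of forests into which $G$ decomposes. The *fractional arboricity* is
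$$\gamma(G)=\max_{H\subseteq G,\ |V(H)|\ge2}\frac{|E(H)|}{|V(H)|-1}.$$

In 2016, Merker and Postle [9] made the following conjectures. They are Conjectures 1.2, 4.3, 4.5 and 4.1 of the arXiv version.

* **(A)** Every graph of arboricity at most $k$ decomposes into $k+1$ forests whose diameter is bounded in terms of $k$.
* **(B)** The union of a forest and a forest of diameter at most $d$ decomposes into two forests whose diameter is bounded in terms of $d$.
* **(C)** For an integer $k$ and $\varepsilon>0$, every graph with $\gamma(G)\le k-\varepsilon$ decomposes into $k$ forests whose diameter is bounded in terms of $k$ and $\varepsilon$.
* **(D)** Every planar graph of girth at least 5 decomposes into two forests whose diameter is bounded by an absolute constant.

The number $k+1$ in (A) cannot be lowered, because an edge-disjoint union of $k$ spanning trees can have arbitrarily large diameter.

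### Previous results

Merker and Postle proved (B) for $d\le2$, with diameter 18. They deduced (A) for $k\le3$, the bound of $\lceil4k/3\rceil$ forests for general $k$, and the analogue of (D) for girth at least 6. To my knowledge, these were the best bounds on the number of forests when the diameter must be independent of the graph.

Other results involve the number $n$ of vertices or the maximum degree $\Delta$. Harris, Su and Vu [4] obtain $k+\lceil\varepsilon k\rceil$ forests of diameter $O(\varepsilon^{-1}\log n)$. They obtain diameter $O(1/\varepsilon)$ when $k=\Omega(\min\{\varepsilon^{-1}\log n,\ \varepsilon^{-2}\log\Delta\})$. Related results on packing spanning trees of low diameter appear in [1, 6].

Mies and Moore [10, 11] showed that, in the settings of (C) and (D), *one* of the forests can be given components of bounded size. Their theorems give no bound on the diameter of the other forests.

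### New results

**Theorem 1.** There is a function $f$, with $f(d)\le 2^{2^{2^{O(d^3)}}}$, such that the union of a forest and a forest of diameter at most $d$ decomposes into two forests of diameter at most $f(d)$.

We take $f$ nondecreasing with $f(d)\ge d$, and write $f^{(j)}$ for its $j$-th iterate.

**Theorem 2.** If $G$ decomposes into $k$ forests, one of diameter at most $d$, then $G$ decomposes into $k$ forests, each of diameter at most $f^{(\lceil\log_2k\rceil)}(d)$.

**Corollary 3.**

1. Conjecture (A) holds for every $k$.
2. Conjecture (C) holds for every $k$ and $\varepsilon$.
3. For $\varepsilon>0$, every graph of arboricity $k$ decomposes into $k+\lceil\varepsilon k\rceil$ forests whose diameter is bounded in terms of $\varepsilon$ alone.
4. If a graph has $k$ edge-disjoint spanning trees, one of diameter at most $d$, then it has $k$ edge-disjoint spanning trees whose diameters are bounded in terms of $k$ and $d$ alone.

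**Theorem 4.** Every planar graph of girth at least 5 decomposes into two forests of diameter at most 76.

Thus (A)–(D) all hold. We also show that $f$ must grow at least exponentially.

**Theorem 5.** For every $h\ge0$ there is a simple graph that is the union of a tree and a tree of diameter at most $2h+4$, and in which every decomposition into two forests has a forest of diameter at least $2^{h+1}-1$.

### Method and credits

The starting point is Schreib's proof [12] of the Borowiecki–Broere conjecture. He encodes a vertex constraint on each forest by modifying a graphic matroid along a set of vertices. He then verifies the condition of the matroid partition theorem by a component-count inequality.

Section 2 follows this scheme, with vertex sets identified instead of deleted. Schreib's inequality comes from planarity. Ours holds once a vertex set has been enlarged, by a bounded factor, so that it contains no obstruction. The resulting lemma is related to the multiple exchange property of bases [3, 13].

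Section 3 applies the lemma recursively to orient the graph so that every vertex has a short route to a sink along each of its two outgoing arcs. Section 4 turns this orientation into two forests of bounded diameter. As in [9], the two arcs belonging to a vertex get different colours. Sending one tree up and the other down an ordering goes back to Itai and Rodeh [5]. Obtaining such orderings from harmonic functions is in the spirit of Tutte's barycentric embeddings [7] and of Linial, Lovász and Wigderson [8].

The only external result needed for Theorems 1 and 2, and hence for (A) and (B), is the following.

**Matroid partition theorem** (Edmonds–Fulkerson [2]). Let $M_1,M_2$ be matroids on $E$ with rank functions $r_1,r_2$. If $|A|\le r_1(A)+r_2(A)$ for every $A\subseteq E$, then $E$ has a partition into sets $F_1,F_2$ with $F_i$ independent in $M_i$.

## 2. An exchange lemma

A forest is *$Z$-rooted* if each component contains exactly one vertex of $Z$, called its root. We write $a^+=\max(a,0)$.

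**Lemma 6.** Let $S$ be a tree and $T$ a $Z$-rooted forest, edge-disjoint and with the same vertex set $X$. Let $K_0\subseteq X$ induce a subtree of $S$, and suppose every vertex is within distance $h$ of $K_0$ in $S$.

Then there are a set $K\supseteq K_0$ and a decomposition of $S\cup T$ into a tree $S'$ and a $Z$-rooted forest $T'$, both with vertex set $X$, such that:

1. $S[K]$ is connected and $|K|\le2^h|K_0|$;
2. $S'$ contains every edge of $S$ that is not in $S[K]$;
3. the path in $T'$ from any vertex of $K$ to its root lies in $K$.

**Proof.** For $q\in X$, let $z(q)$ be its root in $T$, and let $P(q)$ be the vertex set of the path in $T$ from $q$ to $z(q)$. Let $\delta(q)\le h$ be the distance from $q$ to $K_0$ in $S$.

*Step 1: choosing $K$.* Suppose $K\supseteq K_0$ and $S[K]$ is connected. Let $\pi(v)$ be the vertex of $K$ nearest to $v$ in $S$. Call a nonempty set $J\subseteq K\setminus Z$ a *trap* if
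$$\pi(P(q))\subseteq J\quad\text{for every }q\in J.$$

Start with $K=K_0$. While there is a trap $J$, choose $q\in J$ with $\delta(q)$ minimum and put $z=z(q)$. Then $\pi(z)\in J$. Since $J\cap Z=\emptyset$, this gives $z\notin K$. Add to $K$ the vertices of the path in $S$ from $\pi(z)$ to $z$, and update $\pi$.

This keeps $S[K]$ connected. The added vertices have distinct values of $\delta$. All these values exceed $\delta(q)$, because the added path leads away from $K_0$ and starts in $J$.

Give $v\in K$ weight 1 if $z(v)\in K$, and weight $2^{h-\delta(v)}$ otherwise. In the step above, the weight of $q$ drops by $2^{h-\delta(q)}-1$, and no old weight increases. The added vertices have total weight at most
$$\sum_{i=\delta(q)+1}^h2^{h-i}=2^{h-\delta(q)}-1.$$
So the total weight never increases. It is initially at most $2^h|K_0|$ and is always at least $|K|$.

Hence the process ends with a set $K$ that satisfies (1) and has no trap. Fix this $K$ and its map $\pi$. Note that $K\cap Z\ne\emptyset$, since otherwise $K$ itself would be a trap.

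*Step 2: the component count.* Put $E=E(S[K])\cup E(T)$. Define two graphs with edge set $E$, keeping any loops that arise.

* $G_1$ is obtained from $(X,E)$ by identifying every $v$ with $\pi(v)$. Its vertex set is $K$.
* $G_2$ is the disjoint union of two graphs: $S[K]$ with $K\cap Z$ identified to one vertex, and $T$ with $K\cup Z$ identified to one vertex.

Let $r_i$ be the rank function of the graphic matroid of $G_i$. Fix $A\subseteq E$. Below, $C$, $U$ and $W$ range over the vertex sets of the components of, respectively,

* the spanning subgraph of $G_1$ with edge set $A$;
* the forest $(K,A\cap E(S[K]))$;
* the forest $(X,A\cap E(T))$.

Identifying $a$ vertices of a tree lowers its rank by $(a-1)^+$, and rank is additive over graphs that share just one vertex. Therefore
$$r_1(A)=\sum_C(|C|-1),$$
$$|A|-r_2(A)=\sum_U(|U\cap Z|-1)^+ +\sum_W(|W\cap(K\cup Z)|-1)^+. \tag{2.1}$$

Each $U$ lies in a single $C$, and so does each $\pi(W)$. Fix $C$, and consider the terms of (2.1) with $U\subseteq C$ or $\pi(W)\subseteq C$. Since $|W\cap Z|\le1$, they satisfy
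$$(|U\cap Z|-1)^+\le|U\cap Z|,\qquad (|W\cap(K\cup Z)|-1)^+\le|W\cap(K\setminus Z)|. \tag{2.2}$$
The right-hand sides sum to $|C\cap Z|+|C\setminus Z|=|C|$.

Suppose that all these inequalities are equalities. The first family forces $C\cap Z=\emptyset$. The second forces each $W$ that contains a vertex $q\in C$ to meet $Z$. Such a $W$ contains $P(q)$, so $\pi(P(q))\subseteq C$. Thus $C$ is a trap, a contradiction.

The terms belonging to $C$ therefore sum to at most $|C|-1$. Summing over $C$ gives
$$|A|\le r_1(A)+r_2(A).$$

*Step 3: the partition.* By the matroid partition theorem, $E$ has a partition $F_1,F_2$ with $F_i$ acyclic in $G_i$. Then
$$|F_1|\le|K|-1,\qquad |F_2\cap E(S[K])|\le|K|-|K\cap Z|,\qquad |F_2\cap E(T)|\le|X|-|K\cup Z|.$$
These bounds sum to $|K|-1+|X|-|Z|=|E|$, so all three are equalities.

In particular, $F_1$ is a spanning tree of $G_1$. The edges in $E(S)\setminus E(S[K])$ form a forest whose components are the fibres of $\pi$. Adding $F_1$ to this forest gives a tree $S'$ on $X$ that satisfies (2).

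Likewise, $F_2\cap E(S[K])$ is a $(K\cap Z)$-rooted forest on $K$, and $F_2\cap E(T)$ is a $(K\cup Z)$-rooted forest on $X$. Their union is a $Z$-rooted forest $T'$ on $X$ that satisfies (3). ∎

## 3. Orientations with short paths to a sink

A *two-out digraph on $X$* is a loopless digraph on $X\cup\{\infty\}$ in which $\infty$ has no outgoing arc and each $v\in X$ has exactly two. One is labelled $s$ and the other $t$. Their heads are denoted $s(v)$ and $t(v)$, and may coincide.

Such a digraph is *$L$-good* if, for every $v\in X$:

* **(G1)** following $s$-arcs from $v$ leads to $\infty$ in at most $L$ steps;
* **(G2)** there is a directed path from $v$ to $\infty$ of length at most $L$ whose first arc is the $t$-arc of $v$.

Paths do not repeat vertices. In particular, the path in (G2) does not return to $v$.

Let $S$ be a tree and $T$ a $Z$-rooted forest, edge-disjoint and on the same vertex set $X$. Let $\rho\in X$. A *realization* of $(S,T,\rho,Z)$ is a two-out digraph obtained as follows. Orient and label the edges of $S\cup T$. Then add an $s$-arc $\rho\to\infty$, and a $t$-arc $z\to\infty$ for every $z\in Z$. The label of an edge need not reflect whether it lies in $S$ or in $T$.

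The *standard realization* directs $S$ towards $\rho$ with label $s$, and directs $T$ towards $Z$ with label $t$.

Call a tree an *$(m,h)$-tree* if its vertex set can be partitioned into at most $m$ sets, each inducing a subtree of radius at most $h$. Define
$$L(m,0)=m,\qquad L(m,h)=(6^hm+1)\bigl(L(6^hm,h-1)+1\bigr)\quad(h\ge1).$$
Computing $L(1,h)$ takes $h$ steps, with first arguments at most $6^{h(h+1)/2}$. Hence $L(1,h)=2^{O(h^3)}$.

**Lemma 7.** If $S$ is an $(m,h)$-tree, then $(S,T,\rho,Z)$ has an $L(m,h)$-good realization.

**Proof.** We use induction on $h$. If $h=0$, then $|X|\le m$ and the standard realization works. Let $h\ge1$, and put $m'=6^hm$ and $L'=L(m',h-1)$.

Choose a centre in each of the subtrees partitioning $S$. At most $m-1$ edges of $S$ join different subtrees. Let $K_0$ consist of the centres, together with the paths joining both ends of each such edge to their respective centres. Then $S[K_0]$ is connected, every vertex is within distance $h$ of $K_0$, and
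$$|K_0|\le m+2h(m-1)\le3^hm.$$
Lemma 6 gives $K,S',T'$ with $|K|\le m'$. Let $D'$ be the standard realization of $(S',T',\rho,Z)$, with head maps $s',t'$.

*Each component of $S'-K$ is an $(m',h-1)$-tree.* Every component of $S-K$ is joined to $K$ by exactly one edge of $S$. Its vertices are within distance $h$ of $K$, so it has radius at most $h-1$. By Lemma 6(2), it is a subtree of $S'-K$. Exactly $|K|-1$ edges of $S'$ lie outside $E(S)\setminus E(S[K])$, and only these can join two different components of $S-K$. Hence each component of $S'-K$ is made up of at most $|K|\le m'$ of these subtrees, as claimed.

*The recursion.* Let $Y$ be the vertex set of a component of $S'-K$. There is a unique $\rho_Y\in Y$ with $s'(\rho_Y)\notin Y$, and
$$s'(\rho_Y)\in K\cup\{\infty\}. \tag{3.1}$$
Put $Z_Y=\{y\in Y:t'(y)\notin Y\}$. Then $T'[Y]$ is a $Z_Y$-rooted forest. By induction, $(S'[Y],T'[Y],\rho_Y,Z_Y)$ has an $L'$-good realization $D_Y$.

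For every $Y$, orient and label the edges inside $Y$ as in $D_Y$. Keep all other arcs as in $D'$. The arcs leaving $Y$ are the $s$-arc of $\rho_Y$ and the $t$-arcs of $Z_Y$. These correspond exactly to the arcs into $\infty$ in $D_Y$. The result is therefore a realization $D$ of $(S,T,\rho,Z)$.

*Proof of (G1).* From a vertex of $Y$, the $s$-arcs of $D$ lead to $s'(\rho_Y)$ in at most $L'$ steps. The $s$-arcs of $D'$ leave $Y$ for the same vertex. So, from any starting vertex, the $s$-walks in $D$ and $D'$ visit the same sequence of vertices of $K$. These vertices are distinct because $S'$ is a tree. By (3.1), the walk in $D$ reaches $\infty$ within $m'+(m'+1)L'\le L(m,h)$ steps.

*Proof of (G2).* From a vertex of $K$, the $t$-arcs stay in $K$ until they reach $\infty$, by Lemma 6(3). They form a path of length at most $m'$.

Now let $v\in Y$. By (G2) for $D_Y$, there is a path of length at most $L'$ that starts with the $t$-arc of $v$ and leaves $Y$ only at its last arc. If it ends in another component $Y_1$ of $S'-K$, continue along $s$-arcs until leaving $Y_1$. By (3.1), we are now in $K\cup\{\infty\}$. If we are in $K$, finish along $t$-arcs.

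The arcs of these segments have their tails in the disjoint sets $Y$, $Y_1$ and $K$. Together they form a path of length at most $2L'+m'\le L(m,h)$. ∎

**Proposition 8.** Let $G$ be the union of a forest $T$ and a forest $S$ of diameter at most $d$. Put $L_0=L(1,\lceil d/2\rceil)$. Then $G$ can be oriented, labelled, and extended by arcs into $\infty$ to form a $2L_0$-good two-out digraph on $V(G)$.

**Proof.** We may assume that $S$ and $T$ are spanning and edge-disjoint. Root each component of $T$.

Let $X$ be the vertex set of a component of $S$. Let $Z_X$ consist of the vertices of $X$ that are roots of $T$ or whose parent in $T$ lies outside $X$. Then $T[X]$ is $Z_X$-rooted, and $S[X]$ is a $(1,\lceil d/2\rceil)$-tree. Choose any $\rho_X\in X$. By Lemma 7, $(S[X],T[X],\rho_X,Z_X)$ has an $L_0$-good realization.

Take the union of these realizations, with a common sink $\infty$. Whenever $z\in Z_X$ has a parent in $T$, redirect its $t$-arc from $\infty$ to that parent. Every edge of $G$ is now used exactly once.

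No $s$-arc has changed, so (G1) holds. For $v\in X$, the path supplied by (G2) now ends either at $\infty$ or in another component $X_1$ of $S$. In the latter case, continue along $s$-arcs through $X_1$ to $\infty$. This gives a path of length at most $2L_0$. ∎

## 4. From short paths to forests of bounded diameter

Consider finite words over a totally ordered alphabet. Write $a\prec_+b$ if either

* $b$ is a proper prefix of $a$, or
* there is a position where both words have letters and these differ, and at the first such position $b$ has the larger letter.

Define $a\prec_-b$ in the same way, with "smaller" in place of "larger".

Both relations are strict total orders. Indeed, each is a lexicographic order after padding the words with a new symbol that comes last. The first uses the given order of the alphabet, and the second uses its reverse.

**Lemma 9.** Assign to each vertex $v$ of a digraph a word $w(v)$, using at most $N$ different words. Suppose the arcs are coloured red and blue so that:

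* each vertex has at most one outgoing arc of each colour;
* $w(u)\prec_+w(v)$ for every red arc $u\to v$;
* $w(u)\prec_-w(v)$ for every blue arc $u\to v$.

Then each colour class, viewed as an undirected graph, is a forest of diameter at most $2(N-1)$.

**Proof.** In a digraph of maximum outdegree at most one, every undirected cycle is a directed cycle, and every undirected path is the union of at most two directed paths. Along a monochromatic directed walk the words strictly increase in one of the two orders. So there is no monochromatic cycle, and each monochromatic directed path has at most $N-1$ arcs. ∎

**Proposition 10.** Every $L$-good two-out digraph decomposes into two forests of diameter at most $2^{2^{O(L^3)}}$.

**Proof.** Let $X\cup\{\infty\}$ be the vertex set, and let $\operatorname{dist}$ denote directed distance. Let $\ell(v)\le L$ be the length of the $s$-path from $v$ to $\infty$. Let $Q(v)$ be the set of vertices of this path other than $\infty$.

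We work in $\mathbb Z[[x]]$. Call a nonzero series *positive* if its first nonzero coefficient is positive. This makes $\mathbb Z[[x]]$ a totally ordered ring in which $0<x<1-x$. Square brackets denote indicators.

*Step 1: Green functions.* For $u\in X$, we define $g_u:X\cup\{\infty\}\to\mathbb Z[[x]]$ by $g_u(\infty)=0$ and
$$g_u(v)=(1-x)\,g_u(s(v))+x\,g_u(t(v))+[v=u]\qquad(v\in X). \tag{4.1}$$
To see that there is a unique solution, write $g_u(v)=\sum_{i\ge0}g_{u,i}(v)x^i$. Comparing coefficients and summing along the $s$-path shows that (4.1) is equivalent to
$$g_{u,0}(v)=[u\in Q(v)],\qquad g_{u,i}(v)=\sum_{y\in Q(v)}\bigl(g_{u,i-1}(t(y))-g_{u,i-1}(s(y))\bigr)\quad(i\ge1).$$
Since $|Q(v)|\le L$, induction on $i$ also gives
$$g_{u,i}(v)\ne0\ \Longrightarrow\ \operatorname{dist}(v,u)<(i+1)L, \tag{4.2}$$
$$\sum_{u\in X}|g_{u,i}(v)|\le(2L)^{i+1}. \tag{4.3}$$

*Step 2: a maximum principle.* We claim that, for every $v\in X$,
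$$g_v(v)\not\equiv g_v(t(v))\pmod{x^L}. \tag{4.4}$$

Let $\mu$ be the maximum value of $g_v$, and put $\eta(y)=\mu-g_v(y)\ge0$. The constant term of $g_v(v)$ is 1, so $\eta(\infty)=\mu>0$. For $y\notin\{v,\infty\}$, equation (4.1) gives
$$\eta(y)=(1-x)\,\eta(s(y))+x\,\eta(t(y)).$$
Consequently,
$$\eta(y)\ge x\,\eta(y')\quad\text{for every arc }y\to y'\text{ with }y\ne v. \tag{4.5}$$

Start at a vertex where $\eta=0$ and follow $s$-arcs. By (4.5), $\eta$ remains zero until we reach $v$ or $\infty$. Since $\eta(\infty)>0$, we reach $v$. Hence $\mu=g_v(v)$, and $\mu$ has constant term 1.

Now take the path from (G2), of length $n\le L$. Its part from $t(v)$ to $\infty$ avoids $v$. Applying (4.5) along this part gives $\eta(t(v))\ge x^{n-1}\mu$. Thus $\eta(t(v))$ is not divisible by $x^n$, which proves (4.4).

*Step 3: the words.* Each vertex has fewer than $2^{L^3+1}$ vertices within directed distance $L^3$ from it. Form a graph on $X$ by joining distinct $v,u$ whenever $\operatorname{dist}(v,u)\le L^3$. Every subgraph of this graph has average degree less than $p=2^{L^3+2}$. It therefore has a proper colouring $\varphi:X\to\{1,\dots,p\}$.

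Let $e_1,\dots,e_p$ be the standard basis of $\mathbb Z^p$, and order $\mathbb Z^p$ lexicographically. For $v\in X\cup\{\infty\}$, define vectors $\Phi_i(v)\in\mathbb Z^p$ by
$$\Phi(v)=\sum_{i\ge0}\Phi_i(v)x^i=\sum_{u\in X}x^{L(\ell(u)-1)}\,g_u(v)\,e_{\varphi(u)}.$$
Give $v$ the word
$$w(v)=\bigl(\Phi_0(v),\Phi_1(v),\dots,\Phi_{L\ell(v)-1}(v)\bigr)$$
over the alphabet $\mathbb Z^p$. In particular, $w(\infty)$ is empty.

Each word has at most $L^2$ letters. By (4.3), every coordinate of every letter has absolute value at most $\sum_{i<L^2}(2L)^{i+1}\le B$, where $B=(2L)^{L^2+1}$. The number of different words is therefore at most
$$N=(2B+2)^{pL^2}=2^{2^{O(L^3)}}.$$

*Step 4: the colouring.* Fix $v\in X$, and put $\Theta=\Phi(t(v))-\Phi(v)$.

Suppose $u\ne v$ and $\varphi(u)=\varphi(v)$. Then $\operatorname{dist}(v,u)>L^3$, and so $\operatorname{dist}(t(v),u)\ge L^3$. By (4.2), both $g_u(v)$ and $g_u(t(v))$ vanish modulo $x^{L^2}$. Since $L\ell(v)\le L^2$, coordinate $\varphi(v)$ of $\Theta$ is congruent modulo $x^{L\ell(v)}$ to
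$$x^{L(\ell(v)-1)}\bigl(g_v(t(v))-g_v(v)\bigr).$$
By (4.4), this is nonzero modulo $x^{L\ell(v)}$. Hence $\Theta$ has a first nonzero coefficient $\theta\in\mathbb Z^p$, at some index $j<L\ell(v)$.

Equation (4.1) gives
$$(1-x)\bigl(\Phi(s(v))-\Phi(v)\bigr)=-x\Theta-x^{L(\ell(v)-1)}e_{\varphi(v)}.$$
Since $\ell(s(v))=\ell(v)-1$, it follows that
$$\Phi(s(v))-\Phi(v)\equiv-\frac{x}{1-x}\,\Theta\pmod{x^{L\ell(s(v))}}. \tag{4.6}$$
The first nonzero coefficient of $-x(1-x)^{-1}\Theta$ is $-\theta$, at index $j+1$.

Suppose first that $\theta>0$.

* If $w(t(v))$ has at most $j$ letters, it is a proper prefix of $w(v)$. Otherwise it first differs from $w(v)$ at index $j$, where its letter is larger. So $w(v)\prec_+w(t(v))$.
* The word $w(s(v))$ is shorter than $w(v)$. By (4.6), either it is a prefix of $w(v)$, or it first differs from $w(v)$ at index $j+1$, where its letter is smaller. So $w(v)\prec_-w(s(v))$.

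In this case colour the $t$-arc of $v$ red and its $s$-arc blue.

If $\theta<0$, the same argument gives $w(v)\prec_-w(t(v))$ and $w(v)\prec_+w(s(v))$. Colour the $t$-arc blue and the $s$-arc red.

Lemma 9 now applies and gives two forests of diameter at most $2(N-1)$. ∎

## 5. Proofs of the main results

**Proof of Theorem 1.** Proposition 8 extends $G$ to an $L$-good two-out digraph with $L=2^{O(d^3)}$. Apply Proposition 10 and delete $\infty$. ∎

**Proof of Theorem 2.** We use the pairing strategy of [9]. Suppose that $j<k$ forests of the decomposition have diameter at most $D$. Pair $\min(j,k-j)$ of them with distinct forests among the other $k-j$, and apply Theorem 1 to each pair. Now at least $\min(2j,k)$ forests have diameter at most $f(D)$. Starting from $j=1$, we finish after $\lceil\log_2k\rceil$ rounds. ∎

For (C) we use the approximate Strong Nine Dragon Tree theorem.

**Theorem** (Mies–Moore [10]). For all positive integers $a,b$ there is a constant $c(a,b)$ with the following property. Every graph with $\gamma(G)\le a+\frac{b}{a+b+1}$ decomposes into $a+1$ forests, one of which has at most $c(a,b)$ edges in each component.

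**Proof of Corollary 3.**

(1) Add an edgeless forest to a decomposition into $k$ forests. Apply Theorem 2 to these $k+1$ forests, with $d=0$.

(2) If $k=1$, the graph has no edges. Otherwise put $a=k-1$ and $b=\lceil k/\varepsilon\rceil$. Then
$$\gamma(G)\le k-\varepsilon\le k-\frac{k}{b+k}=a+\frac{b}{a+b+1}.$$
So $G$ decomposes into $k$ forests, one of diameter at most $c(a,b)$. Apply Theorem 2.

(3) Divide the $k$ forests into at most $\lceil\varepsilon k\rceil$ groups, each containing at most $\lceil1/\varepsilon\rceil$ forests. Apply (1) to each group.

(4) Apply Theorem 2 to the union of the $k$ trees. This union has $k(|V(G)|-1)$ edges, so each of the $k$ resulting forests is a spanning tree. ∎

## 6. Planar graphs of girth five

Mies and Moore [11] proved that every planar graph of girth at least 5 decomposes into a forest $T$ and a forest $S$ whose components have at most four edges. Together with Theorem 1, this gives (D). A direct application of Lemma 9 gives the explicit bound.

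**Proof of Theorem 4.** Take $S$ and $T$ to be spanning. Root each component of $S$ at a centre, so that every vertex has depth at most 2 in $S$. Root the components of $T$ arbitrarily. Direct all edges from child to parent. Write $s(v)$ and $t(v)$ for the parents of $v$ in $S$ and $T$, when they exist. Depths, ancestors and descendants below refer to $S$.

The vertex $t(v)$ is not a descendant of $v$, since that would give a cycle of length at most 3. Whenever $t(v)$ exists and is at least as deep as $v$, let $a(v)$ be the ancestor of $t(v)$, possibly $t(v)$ itself, that has the same depth as $v$. Then $a(v)\ne v$.

The graph with edges $va(v)$ has an orientation of maximum outdegree at most one, so it has a proper 3-colouring. Let $w(v)$ list the colours along the path in $S$ from the root to $v$. There are at most $3+9+27=39$ different words.

The word $w(s(v))$ is a proper prefix of $w(v)$. So the arc $v\to s(v)$ satisfies the order condition of Lemma 9 in either colour.

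The word $w(v)$ is neither equal to $w(t(v))$ nor a prefix of it. Indeed, either $w(t(v))$ is shorter, or the two words differ at the position corresponding to $v$ and $a(v)$. So the arc $v\to t(v)$ satisfies the order condition in at least one colour. Give it such a colour, and give $v\to s(v)$, if present, the other. If $t(v)$ does not exist, colour $v\to s(v)$ arbitrarily.

By Lemma 9, both colour classes are forests of diameter at most $2\cdot38=76$. ∎

A spanning tree is *$\alpha$-thin* if it contains at most an $\alpha$-fraction of the edges of every cut. By [9, Lemma 3.3], if a plane graph decomposes into two forests of diameter at most $d$, then its dual has two edge-disjoint $\frac{d}{d+1}$-thin spanning trees. The dual of a 5-edge-connected plane graph has girth at least 5, so we obtain the following.

**Corollary 11.** Every 5-edge-connected planar graph has two edge-disjoint $\frac{76}{77}$-thin spanning trees.

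Previously, two such trees were known under 6-edge-connectivity, with thinness $18/19$ [9]. A single tree was known under 5-edge-connectivity, with thinness $4/5$ [11]. Under 4-edge-connectivity no constant below 1 is possible, even for one tree [9].

## 7. An exponential lower bound

**Proof of Theorem 5.** Fix $N\ge1$. We define rooted simple graphs $\Gamma_h$ recursively. Let $\Gamma_0=K_4$, with any root.

For $h\ge1$, let $J_0$ be a copy of $\Gamma_{h-1}$ with root $\rho$. Obtain $J_{i+1}$ from $J_i$ as follows. For every $y\in V(J_i)\setminus\{\rho\}$, add a new disjoint copy of $\Gamma_{h-1}$, and join its root $u_y$ to both $\rho$ and $y$. Put $\Gamma_h=J_N$, with root $\rho$.

The graph $\Gamma_h$ decomposes into spanning trees $S,T$ such that $S$ has depth at most $h+2$ from the root. For $h=0$, split $K_4$ into two spanning paths, and let $S$ be the one in which the root is an internal vertex. For the inductive step, use the decomposition of each copy, put each edge $\rho u_y$ in $S$, and put each edge $yu_y$ in $T$. In particular, $S$ has diameter at most $2h+4$.

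Consider any decomposition of $\Gamma_h$ into a red and a blue forest. In a subgraph with $n$ vertices and $2(n-1)$ edges, both colours form spanning trees. This applies to each $J_i$, to each copy of $\Gamma_{h-1}$, and to $J_i$ together with one new vertex $u_y$ and its two edges to $J_i$. Hence $\rho u_y$ and $yu_y$ have different colours.

*Claim.* If the blue tree has diameter less than $N$, then some vertex has red distance at least $2^{h+1}-1$ from the root.

This is clear for $h=0$. Let $h\ge1$ and $g=2^h-1$, and suppose that no vertex has red distance at least $2g+1$ from $\rho$. We find $y_i\in V(J_i)$, for $0\le i\le N$, whose red distance from $\rho$ is at least $g$ and whose blue distance from $\rho$ is at least $i$.

The induction hypothesis gives $y_0$. Suppose we have $y_i$ with $i<N$. It differs from $\rho$ since $g\ge1$. Consider the copy of $\Gamma_{h-1}$ added for $y_i$ in $J_{i+1}$, and let $u$ be its root. By the induction hypothesis, this copy has a vertex $y_{i+1}$ at red distance at least $g$ from $u$.

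If $uy_i$ were red, then $y_{i+1}$ would have red distance at least $2g+1$ from $\rho$. So $uy_i$ is blue and $u\rho$ is red. Thus $y_{i+1}$ has blue distance at least $i+1$ and red distance at least $g+1$ from $\rho$.

The existence of $y_N$ contradicts the bound on the blue diameter. This proves the claim, and taking $N=2^{h+1}-1$ proves the theorem. ∎

## 8. What remains open

The numbers of forests in (A)–(D) are now settled, but the best diameters are not. The optimal function in Theorem 1 lies between a single and a triple exponential. For (A), our diameter bound is a tower of height $O(\log k)$, and we do not know whether a polynomial bound holds. Theorem 4 also leaves open Merker and Postle's question of whether every planar graph of girth 5 is the union of a forest and a star forest.
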